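\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\begin{document}

\title{Hidden Irreversibility Obeys a Crossover Law\\ at All Observation Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a driven quantum system emits into a cold bath, what share of its entropy production appears in the record of an imperfect photon counter? For one parametric oscillator and a fixed binned counter with dark counts, Nguyen recently showed that this share vanishes with the bath temperature $T_b$. We answer the question for time-resolved counting on any finite number of stably driven bosonic modes, allowing arbitrary number-conserving interactions. We prove that the long-time observed entropy production rate exists at low temperature. We then show that a mode with net photon current $\dot J$, frequency $\omega$, damping rate $\gamma$ and thermal occupation $\bar n$, watched with efficiency $\eta$ and dark-count rate $\nu$, contributes
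\[
\dot J\Bigl[(1-\eta)\frac{\hbar\omega}{k_BT_b}+\eta\ln\Bigl(1+\frac{\nu}{\eta\gamma\bar n}\Bigr)\Bigr]
\]
to the hidden rate. The remainder is bounded uniformly in the temperature, the efficiency, the interaction strength and the dark-count rate down to zero, and the law holds for every window longer than a relaxation time. Fixed $\nu>0$ gives back the known divergence. If the dark counts are thermally activated with energy $E$, the observed share for one mode tends instead to $\eta\min\{1,E/\hbar\omega\}$.
\end{abstract}

\maketitle

\section{Introduction}
Entropy production measures how well a history can be told apart from its time reverse. Its mean is the relative entropy between the laws of a forward and a reversed experiment \cite{Seifert,Kawai,Landi}. A detector keeps only part of each history and adds errors of its own, so the relative entropy of the recorded data is smaller. The difference is the hidden entropy production. A measured value says little about the system until the size of this difference is known.

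Cold baths make the question acute. In a quantum-jump description, a photon of frequency $\omega$ emitted into a bath at temperature $T_b$ adds $\hbar\omega/k_BT_b$ to the log-likelihood ratio \cite{Horowitz,Manzano}. At $T_b=0$ the reverse absorption cannot occur, and the process is absolutely irreversible \cite{Murashita}. A counter with dark counts offers the reverse experiment a second way to produce a click. We ask how the two explanations of a click, thermal absorption and dark count, compete when both are rare and the observation is long.

The closest work is that of Nguyen \cite{Nguyen}, whose definitions we adopt. For a degenerate parametric oscillator watched over a time $\cT$ by a fixed counter with time bins, gating and dark counts, he proved that the hidden part equals $\cT\dot Q_0/k_BT_b+O(1)$, where $\dot Q_0$ is the vacuum heat current. His temperature-uniform bound on the observed part diverges when the gate is removed, when the bins shrink, or when the dark counts vanish. He left long-time rates and interacting or multimode systems open. Ferri-Cort\'es et al.\ derived fluctuation relations and lower bounds for quantum jumps detected with finite efficiency \cite{Ferri}. For classical networks, van der Meer and Saito bounded the first-order response of the observed entropy production to misidentified transitions \cite{vdMeer}, and there are methods that compensate for blackouts and dead times \cite{Blackouts,Maier}. The long-time rate is known to exist for repeated measurements of finite-dimensional systems \cite{Benoist}. That argument uses the smallest eigenvalue of the stationary state, and no such positive lower bound exists for a bosonic mode.

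None of these results fixes the hidden part when the bath and the counter become quiet together. We do so here, for interacting multimode systems and with full time resolution. The main step is an estimate on each individual record: the reverse click law is Poissonian up to a factor controlled by local click numbers. From it we obtain the observed entropy production with an error bound uniform in time, and the existence of its rate (Theorem 1). We then derive the crossover law for the hidden part (Theorem 2), and show that the long-time and vacuum limits commute (Theorem 3).

\section{Physical Model and Trajectory Thermodynamics}
This section specifies the system, the bath and the two experiments to be compared. The trajectory identity at its end is standard and is included to fix conventions.

\subsection{The Driven Modes and Their Bath}
We take $d$ bosonic modes $a_k$ with carrier frequencies $\omega_k$ and number operators $n_k=a_k^\dagger a_k$. Their Hamiltonian $H$ is time independent in the frame of the pumps. Mode $k$ is damped at rate $\gamma_k>0$, and each quantum it exchanges with the bath carries energy $\hbar\omega_k$. With $\epsilon_k=e^{-\hbar\omega_k/k_BT_b}$ and $\bar n_k=\epsilon_k/(1-\epsilon_k)$, the emission and absorption operators are
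\begin{equation}
L_{{\rm e},k}=\sqrt{\gamma_k(\bar n_k+1)}\,a_k,\qquad
L_{{\rm a},k}=\sqrt{\gamma_k\bar n_k}\,a_k^\dagger .
\end{equation}
Writing $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, we define
\begin{equation}
\mathcal L_\pm\rho=\mp\frac i\hbar[H,\rho]+\sum_k\bigl(\mathcal D[L_{{\rm e},k}]+\mathcal D[L_{{\rm a},k}]\bigr)\rho .
\end{equation}
The forward dynamics is generated by $\mathcal L_+$. A star will denote the Heisenberg dual.

\subsection{Stability}
We make one assumption. There is an observable $K\ge1$, equal to a positive-definite quadratic form in the quadratures plus a constant, and a splitting $H=H_1+H_2$. Here $H_1$ is self-adjoint and commutes with $K$, while $H_2$ is a polynomial of degree at most two. For both signs and some $c>0$,
\begin{equation}
\label{stab}
\sum_k\gamma_k\mathcal D^*[a_k]K\pm\frac i\hbar[H_2,K]\le C-2cK .
\end{equation}
We call $\tau=1/c$ the relaxation time. Appendix A verifies \eqref{stab} for two families.

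(A) \emph{Quadratic systems} with equal damping rates and stable mean-field equations. These include the oscillator of Ref.~\cite{Nguyen},
\begin{equation}
\label{dpo}
H=\hbar\Delta a^\dagger a+\frac{i\hbar g}2(a^{\dagger2}-a^2),
\end{equation}
in the whole region $\mathfrak d=\gamma^2+4\Delta^2-4g^2>0$.

(B) \emph{Interacting systems} in which $H_1$ is any Hamiltonian conserving $\sum_kn_k$, and
\begin{equation}
H_2=\hbar\sum_kf_ka_k^\dagger+\frac{i\hbar}2\sum_{k,l}g_{kl}a_k^\dagger a_l^\dagger+{\rm h.c.}
\end{equation}
The coherent drives $f_k$ are arbitrary, and the symmetric matrix $g$ obeys $2\|g\|<\min_k\gamma_k$. Driven Kerr cavities and finite Bose--Hubbard lattices are of this form.

\subsection{Resolved Records}
The forward experiment starts in a stationary state $\rho_+$ of $\mathcal L_+$. The reverse experiment uses the time-reversed Hamiltonian $\Theta H\Theta^{-1}$ and the same bath. Conjugating it by $\Theta$ leaves all jump statistics unchanged and turns its generator into $\mathcal L_-$. We work in this picture and call its initial state $\sigma$. Two conventions are allowed. The choice $\sigma=\rho_-$, a stationary state of $\mathcal L_-$, is that of Ref.~\cite{Nguyen}. The choice $\sigma=\rho_+$ starts the reverse experiment from the reversed final state of the forward one.

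A resolved record $\Gamma$ on $[0,\cT]$ lists an initial outcome $i$ in the eigenbasis of $\rho_+$, the times and types of all jumps, and a final outcome $f$ in the eigenbasis of $\sigma$. Let $P$ be its forward law. Let $Q(\Gamma)$ be the probability that the reverse experiment produces the same events in the opposite order, with emissions and absorptions exchanged.

\subsection{Trajectory Entropy Production}
The no-jump generators of $\mathcal L_+$ and $\mathcal L_-$ are adjoints of each other, and $L_{{\rm a},k}=\sqrt{\epsilon_k}\,L_{{\rm e},k}^\dagger$. The two amplitudes therefore agree up to conjugation and Boltzmann factors \cite{Horowitz,Manzano}. For $T_b>0$,
\begin{equation}
\ln\frac{P(\Gamma)}{Q(\Gamma)}=\ln\frac{p_i}{\sigma_f}+\sum_k(N_{{\rm e},k}-N_{{\rm a},k})\frac{\hbar\omega_k}{k_BT_b},
\end{equation}
where $p_i$ and $\sigma_f$ are eigenvalues of $\rho_+$ and $\sigma$, and the $N$'s count jumps. Averaging gives
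\begin{equation}
\label{full}
\Sigma_{\rm full}=D_{\rm KL}(P\Vert Q)=\frac{\cT\dot Q}{k_BT_b}+B,
\end{equation}
with $\dot Q$ the stationary heat current and $B=\tr\rho_+(\ln\rho_+-\ln\sigma)$. The endpoint term $B$ depends on neither $\cT$ nor the counter. It vanishes for $\sigma=\rho_+$. For the oscillator \eqref{dpo} with $\sigma=\rho_-$, it has a finite vacuum limit \cite{Nguyen}.

\section{Stationary State}
Interacting systems have no stationary state in closed form. We need only a moment bound and the mean currents.

\subsection{Exponential Moments}
Put $W_s=e^{sK}$. Appendix A shows that there is $s_0>0$ such that, whenever all $\bar n_k\le1$, the generators $\mathcal L_\pm$ have stationary states with
\begin{equation}
\label{moment}
\tr\rho_\pm W_{s_0}\le C .
\end{equation}
We always take $\rho_\pm$ to be such states. Uniqueness is needed only in Theorem 3. In family (A) they are the unique Gaussian stationary states.

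\subsection{Photon and Heat Currents}
The net photon currents and the heat current are
\begin{equation}
\dot J_k=\gamma_k(\tr\rho_+n_k-\bar n_k),\qquad \dot Q=\sum_k\hbar\omega_k\dot J_k .
\end{equation}
They are bounded by \eqref{moment}. We call a system in family (A) or (B) \emph{driven} if the Fock vacuum is not an eigenvector of $H$. In that case $\dot Q$ stays above a positive constant as $T_b\to0$ (Appendix A), so $\Sigma_{\rm full}$ diverges. For the oscillator \eqref{dpo}, Ref.~\cite{Nguyen} gives
\begin{equation}
\label{dpoJ}
\dot J=\dot J_0\coth\frac{\hbar\omega}{2k_BT_b},\qquad \dot J_0=\frac{2\gamma g^2}{\mathfrak d},
\end{equation}
and $\dot Q_0=\hbar\omega\dot J_0$.

\section{Central Result: The Crossover Law}
We now define the counter, estimate the irreversibility of its record, and subtract the result from \eqref{full}.

\subsection{The Counter}
The counter on mode $k$ registers each emission independently with probability $\eta_k$. It also produces Poissonian dark counts at rate $\nu_k\ge0$. Its record $y$ contains the exact time and mode of every click. There are no bins and no gate. Modes with $\eta_k=0$ are unmonitored, and they are omitted from all sums over clicks.

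Three quantities govern the result:
\begin{align}
\lambda_k&=\nu_k+\eta_k\gamma_k(\bar n_k+1)\tr\rho_+n_k,\notag\\
\kappa_k&=\nu_k+\eta_k\gamma_k\bar n_k,\qquad
\xi_k=\frac{\eta_k\gamma_k\bar n_k}{\kappa_k}.
\end{align}
The first is the forward click rate. The second is the click rate that dark counts and thermal absorption produce together for an empty mode. The third is the thermal share of that rate. We write $\xi=\max_k\xi_k\le1$.

\subsection{Observed Forward and Reversed Laws}
Applying the counter to $P$ and to $Q$ gives laws $p_Y$ and $q_Y$. Thus $q_Y$ describes the same counter placed on the absorptions of the reverse experiment, with its record read backwards \cite{Ferri,Nguyen}. Set
\begin{equation}
\Sigma_Y=D_{\rm KL}(p_Y\Vert q_Y),\qquad \Sigma_{\rm hid}=\Sigma_{\rm full}-\Sigma_Y .
\end{equation}
By the chain rule, $\Sigma_{\rm hid}$ is the mean relative entropy of the resolved records conditioned on $y$ \cite{Nguyen,vdMeer}.

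Let $\Pi_\lambda$ be the law of independent Poisson processes with rates $\lambda_k$. We measure the correlations among forward clicks by
\begin{equation}
I(\cT)=D_{\rm KL}(p_Y\Vert\Pi_\lambda),
\end{equation}
and we write $h(\lambda\Vert\kappa)=\lambda\ln(\lambda/\kappa)-\lambda+\kappa$.

\subsection{Detector Bounds}
\textbf{Theorem 1: Observed irreversibility.} Assume \eqref{stab} and fix $\nu_{\max}$. There are constants $T_0>0$ and $C$, depending only on $K$, $H_2$, the $\gamma_k$, the $\omega_k$ and $\nu_{\max}$, with the following properties. Let $0\le T_b\le T_0$, let $0<\eta_k\le1$, $0\le\nu_k\le\nu_{\max}$ and $\kappa_k>0$ on the monitored modes, and take either choice of $\sigma$.

(i) For every $\cT>0$,
\begin{equation}
\label{thm1}
\Bigl|\Sigma_Y-\cT\sum_kh(\lambda_k\Vert\kappa_k)-I(\cT)\Bigr|\le C\xi\,(\cT+\tau).
\end{equation}

(ii) The limit $\iota=\lim_{\cT\to\infty}I(\cT)/\cT$ exists, $0\le\iota\le C$, and
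\begin{equation}
\label{holevo}
0\le\iota\cT-I(\cT)\le S(\rho_+)\le C,
\end{equation}
where $S$ is the von Neumann entropy.

(iii) The rate $\dot\Sigma_Y=\lim_{\cT\to\infty}\Sigma_Y/\cT$ exists and does not depend on the choice of $\sigma$. It satisfies
\begin{equation}
\Bigl|\dot\Sigma_Y-\sum_kh(\lambda_k\Vert\kappa_k)-\iota\Bigr|\le C\xi .
\end{equation}

The proof is in Appendix B. Because $a_ka_k^\dagger\ge1$, the reverse click rate never falls below $\kappa_k$, whatever the state. This suggests that each forward click costs about $\ln(1/\kappa_k)$. The difficulty is that a typical forward record has far more clicks than a typical reverse one. Conditioning the reverse dynamics on it heats the modes, whose occupations have no upper limit. The proof shows that damping removes this heat before it can build up over a long window.

\subsection{Hidden Irreversibility at Low Temperatures}
\textbf{Theorem 2: Crossover law.} In the setting of Theorem 1, let $T_b>0$ and $B<\infty$. Define
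\begin{equation}
\label{law}
\mathcal H=\sum_k\dot J_k\Bigl[(1-\eta_k)\frac{\hbar\omega_k}{k_BT_b}+\eta_k\ln\Bigl(1+\frac{\nu_k}{\eta_k\gamma_k\bar n_k}\Bigr)\Bigr],
\end{equation}
where the sum runs over all modes and the logarithmic term is absent when $\eta_k=0$. Then, for every $\cT>0$,
\begin{equation}
\label{thm2}
|\Sigma_{\rm hid}-B-\cT\mathcal H|\le C(\cT+\tau).
\end{equation}
The rate $\dot\Sigma_{\rm hid}=\lim_{\cT\to\infty}\Sigma_{\rm hid}/\cT$ exists, and $|\dot\Sigma_{\rm hid}-\mathcal H|\le C$.

The proof is in Appendix C. A missed photon hides its whole Clausius entropy. A detected photon hides $\ln(1/\xi_k)$, which is large only when dark counts outnumber thermal absorptions. The two regimes meet at the temperature $T_*$ given by
\begin{equation}
\frac{\hbar\omega_k}{k_BT_*}=\ln\Bigl(1+\frac{\eta_k\gamma_k}{\nu_k}\Bigr).
\end{equation}
Since $C$ is independent of the counter, the counter may be varied together with the temperature. We note three cases.

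\emph{Fixed dark counts.} If all $\nu_k>0$ are fixed, then $\dot\Sigma_{\rm hid}=\dot Q/k_BT_b+O(1)$. This extends the law of Ref.~\cite{Nguyen} to long-time rates and to interacting multimode systems.

\emph{No dark counts.} If all $\nu_k=0$, only the missed photons contribute at leading order. With unit efficiency, the emission record alone gives the full entropy production rate up to a bounded error.

\emph{Activated dark counts.} Suppose that $\nu_k=\nu_k^0e^{-E_k/k_BT_b}$ with fixed $\nu_k^0>0$, $E_k\ge0$ and $\eta_k$. Then \eqref{law} gives
\begin{equation}
\dot\Sigma_Y=\frac1{k_BT_b}\sum_k\eta_k\dot J_k\min\{E_k,\hbar\omega_k\}+O(1).
\end{equation}
For a single driven mode it follows that
\begin{equation}
\label{fraction}
\lim_{T_b\to0}\frac{\dot\Sigma_Y}{\dot Q/k_BT_b}=\eta\min\Bigl\{1,\frac E{\hbar\omega}\Bigr\}.
\end{equation}
Every fraction between zero and one can occur, although false positives are present at each $T_b>0$.

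For fixed dark counts we can also identify the constant term.

\textbf{Theorem 3: Exchange of limits.} Assume \eqref{stab}, and suppose that $\mathcal L_+$ has a unique stationary state at $T_b=0$. Fix a counter with all $\nu_k>0$. Then
\begin{equation}
\label{thm3}
\lim_{T_b\to0}\ \sup_{\cT\ge\tau}\frac{|\Sigma_Y(\cT,T_b)-\Sigma_Y(\cT,0)|}{\cT}=0 .
\end{equation}
In particular, $\dot\Sigma_Y$ tends to its vacuum value
\begin{equation}
\dot\Sigma_Y(0)=\sum_kh(\nu_k+\eta_k\dot J_k\Vert\nu_k)+\iota ,
\end{equation}
with $\dot J_k$ and $\iota$ evaluated at $T_b=0$.

The proof is in Appendix C. For the oscillator \eqref{dpo} with $g>0$, Eq.~\eqref{dpoJ} now yields
\begin{equation}
\dot\Sigma_{\rm hid}=\frac{\dot Q_0}{k_BT_b}-\dot\Sigma_Y(0)+o(1),\quad 0<\dot\Sigma_Y(0)<\infty .
\end{equation}

\subsection{Binned and Gated Counters}
Any processing of $y$ can only lower $\Sigma_Y$. For fixed $\nu_k>0$, the processed record therefore obeys $\Sigma_{\rm hid}=B+\cT\dot Q/k_BT_b+O(\cT+\tau)$, with a constant independent of the processing.

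The counter of Ref.~\cite{Nguyen} is an example. It watches one mode in $M$ bins of width $\delta$. With probability $\vartheta$ a bin reports whether it contains a click. Otherwise it reports an independent bit that equals one with probability $r=1-e^{-\nu\delta}$. Our bound stays finite as $\delta\to0$ or $\vartheta\to1$, whereas the temperature-uniform bound of Ref.~\cite{Nguyen} diverges in both limits.

This counter has its own crossover. For fixed $\delta$ and $\vartheta>0$, Appendix C shows that
\begin{equation}
\label{binned}
\Sigma_Y^{\rm bin}=Mp_*\ln\frac1{(\nu+\eta\gamma\bar n)\delta}+O(M),
\end{equation}
where $p_*$ is the stationary probability that a bin reports one. The error is uniform in $M$, $\eta$, $\nu\le\nu_{\max}$ and sufficiently small $T_b$.

\section{Conclusion}
We have determined the hidden entropy production of stably driven bosonic modes under photon counting, up to a bounded rate. One formula covers counters limited by dark counts, counters limited by the thermal bath, and the crossover between them. It holds at long times, and its error bound does not depend on the number-conserving interactions.

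The result shows when concealment is complete. A fixed dark-count rate eventually hides the whole leading divergence, because thermal absorption becomes rarer than any fixed noise. If the dark counts fall exponentially in $1/T_b$, a finite share remains visible. That share is set by the efficiency and by the ratio of two energies.

Some questions remain. When $\xi$ does not tend to zero, we identify the bounded remainder only through a Lyapunov exponent, for which we have no closed form. Our constants depend on the number of modes. Condition \eqref{stab} excludes parametric oscillators that are stabilized above threshold by their nonlinearity. It would also be interesting to combine \eqref{fraction} with detector models in which suppressing dark counts has a thermodynamic cost \cite{Schwarzhans}.

\appendix
\section{Exponential Moments and Stationary States}
Throughout, $C$ denotes constants with the dependence stated in Theorem 1, and all $\bar n_k\le1$. Operator inequalities are understood as inequalities between quadratic forms. Moment estimates of this type are a standard tool for bosonic master equations \cite{Gondolf,Kuo}. We derive the version we need.

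\medskip\noindent\textbf{1. The two families}

In family (A), the quadratures $R$ have drift matrix $A_H-\gamma/2$, where $A_H$ is a Hamiltonian matrix. The spectrum of $A_H$ is symmetric under a change of sign. Stability therefore places it in the strip $|{\rm Re}\,z|<\gamma/2$. A real Jordan basis with sufficiently small nilpotent part gives a matrix $G_0>0$ and a number $\gamma'<\gamma$ with
\begin{equation}
\pm(A_H^{\mathsf T}G_0+G_0A_H)\le\gamma'G_0 .
\end{equation}
Take $H_1=0$ and $K=R^{\mathsf T}G_0R+1$. Damping contributes $-\gamma K$ plus a constant. Linear terms are bounded by an arbitrarily small multiple of $K$ plus a constant. This proves \eqref{stab}.

In family (B), take $K=1+\sum_kn_k$. Damping contributes at most $-(K-1)\min_k\gamma_k$. The Takagi factorization of $g$, together with $\pm(a^2+a^{\dagger2})\le2a^\dagger a+1$, bounds the pair term by $2\|g\|K+C$. Linear terms are treated as before.

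\medskip\noindent\textbf{2. Lyapunov inequalities}

There is $s_0>0$ such that, for $0\le s\le s_0$,
\begin{align}
\mathcal L_\pm^*W_s&\le s(C-cK)W_s,\label{lyap}\\
a_kW_sa_k^\dagger+a_k^\dagger W_sa_k&\le CKW_s.\label{jump}
\end{align}
To see this, use Williamson's theorem to write $K=\sum_j\alpha_jb_j^\dagger b_j+K_0$ with $\alpha_j>0$. Conjugation by $W_s^{1/2}$ only rescales $b_j$ and $b_j^\dagger$. Also, every Hermitian polynomial of degree at most two is bounded by a multiple of $K$. These two facts give \eqref{jump}.

Since $H_1$ commutes with $W_s$, the operator $W_s^{-1/2}(\mathcal L_\pm^*W_s)W_s^{-1/2}$ is also such a polynomial, with coefficients smooth in $s$. It vanishes at $s=0$, where its derivative is $\mathcal L_\pm^*K$. The terms proportional to $\bar n_k$ add only a constant to the left side of \eqref{stab}. The polynomial is therefore at most $s(C-2cK)+Cs^2K$, which proves \eqref{lyap} for small $s_0$.

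\medskip\noindent\textbf{3. The propagators}

Let $\mathcal B_s$ be the space with norm $\|W_s^{1/2}\rho W_s^{1/2}\|_1$. For a polynomial $X$ of degree $j\le2$ and $0\le s'<s\le2s_0$,
\begin{equation}
\|W_{s'}^{1/2}XW_s^{-1/2}\|\le C(s-s')^{-j/2}.
\end{equation}
Let $\mathcal G$ be $\mathcal L_\pm$ with any fractions of the jump terms $L\rho L^\dagger$ deleted. The part of $\mathcal G$ involving $H_1$ generates isometries of every $\mathcal B_s$. The rest maps $\mathcal B_s$ to $\mathcal B_{s'}$ with norm at most $C/(s-s')$.

We use Ovsyannikov's argument \cite{Ovs} and divide $s-s'$ into $n$ equal steps. The $n$th term of the Dyson series then has norm at most $[eCt/(s-s')]^n$. For short times, the series thus converges absolutely from $\mathcal B_{2s_0}$ to $\mathcal B_{3s_0/2}$. Rearranging it gives the usual expansion over jump times, so it preserves positivity. By \eqref{lyap},
\begin{equation}
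\label{growth}
\tr W_se^{t\mathcal G}\rho\le e^{Cst}\tr W_s\rho\qquad(\rho\ge0,\ s\le s_0).
\end{equation}
By density and iteration, $e^{t\mathcal G}$ extends to a strongly continuous semigroup on each $\mathcal B_s$ with $s\le s_0$. It depends strongly continuously on the $\bar n_k$. For $\rho\in\mathcal B_s$ and $s'<s$, the function $\tr W_{s'}e^{t\mathcal G}\rho$ may be differentiated using $\mathcal G^*$. The same construction applies to the no-jump propagator on vectors.

\medskip\noindent\textbf{4. Stationary states and currents}

Equation \eqref{lyap} implies $\mathcal L_\pm^*W_{s_0}\le C-cW_{s_0}$. For a large enough constant, the states obeying \eqref{moment} therefore form a nonempty invariant set. This set is convex, and it is compact in trace norm because $K$ has compact resolvent. The Markov--Kakutani theorem gives a stationary state in it.

As $T_b\to0$, the states $\rho_+$ have limit points in $\mathcal B_s$ for every $s<s_0$. By continuity of the propagators, each limit point is stationary at $T_b=0$. If its heat current vanished, it would be the Fock vacuum. That state is stationary only when it is an eigenvector of $H$. Hence $\liminf_{T_b\to0}\dot Q>0$ for a driven system.

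\medskip\noindent\textbf{5. Faithfulness at positive temperature}

\textbf{Lemma 1.} Let $T_b>0$ and $\sigma=\rho_\pm$. If a form $E$ satisfies $0\le E\le CW_{s_0/4}$ and $\tr\sigma E=0$, then $E=0$.

\emph{Proof.} Give vectors the norm $\|W_{s_0/4}^{1/2}\phi\|$. The null space $\mathcal N$ of $E$ is closed in this norm. Let $\psi$ be an eigenvector of $\sigma$ with nonzero eigenvalue. By \eqref{moment}, $\|W_{s_0}^{1/2}\psi\|<\infty$.

Expand $\sigma=e^{t\mathcal L_\pm}\sigma$ over jumps. All terms are positive, so almost every trajectory starting from $\psi$ ends in $\mathcal N$. By continuity this holds for all jump times. Every $a_k$ and $a_k^\dagger$ is proportional to a jump operator. Letting $t\to0$ therefore gives $X\psi\in\mathcal N$ for every polynomial $X$.

Choose $X$ so that $X\psi$ overlaps the ground state $\Omega$ of $K$, and let $X'$ be any polynomial. The function $z\mapsto X'e^{z(K-K_0)}X\psi$ is analytic for ${\rm Re}\,z<s_0/8$. Its Taylor coefficients at zero lie in $\mathcal N$, so all its values do. Letting $z\to-\infty$ gives $X'\Omega\in\mathcal N$. These vectors are dense. $\square$

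\section{Proof of Theorem 1}
Write $\mu_k=\eta_k\gamma_k\bar n_k$ and $\mu=\sum_k\mu_k$. Then $\mu=\sum_k\xi_k\kappa_k\le C\xi$. Let $Z=dq_Y/d\Pi_\kappa$. Comparing the two Poisson laws gives
\begin{equation}
\label{split}
\Sigma_Y=\cT\sum_kh(\lambda_k\Vert\kappa_k)+I(\cT)-\langle\ln Z\rangle ,
\end{equation}
where brackets without a subscript denote the average under $p_Y$. At $T_b=0$ the reverse clicks are all dark counts, so $Z=1$. In estimating $Z$ we may therefore assume $T_b>0$.

Read the record in the time direction of the reverse experiment. Then $Z=\tr\varrho_{\cT}$, where $\varrho_0=\sigma$ and, between clicks,
\begin{equation}
\label{noclick}
\dot\varrho=\mathcal L_-\varrho-\sum_k\mu_ka_k^\dagger\varrho a_k+\mu\varrho .
\end{equation}
A click in mode $k$ acts as
\begin{equation}
\label{click}
\varrho\mapsto(1-\xi_k)\varrho+\xi_ka_k^\dagger\varrho a_k .
\end{equation}
These are the usual counting maps, divided by the Poisson weights. They preserve $\bigcap_{s<s_0}\mathcal B_s$.

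\medskip\noindent\textbf{An estimate for every record}

\textbf{Lemma 2.} Cut the window into blocks of length $\ell$, the last possibly shorter, and let $m_j$ be the number of clicks in block $j$. For $T_b\le T_0$ and every record,
\begin{equation}
\label{path}
|\ln Z|\le C\mu(\cT+\tau)+\sum_jm_j\ln(1+C\xi m_j).
\end{equation}
Here $C$ may also depend on $\ell$.

\emph{Proof.} For an observable $X$, put $\langle X\rangle_{s,t}=\tr(W_sX\varrho_t)/\tr(W_s\varrho_t)$. Define $u_t=\sum_k\mu_k\langle n_k\rangle_{0,t}$. Between clicks, $\ln\tr\varrho_t$ has derivative $-u_t$. A click multiplies the trace by $1+\xi_k\langle n_k\rangle_{0,t}\ge1$. Hence
\begin{equation}
\label{lower}
\ln Z\ge-\int_0^{\cT}u_t\,dt .
\end{equation}
Choose $C_1$ with $n_k\le C_1K$, so that $u_t\le C_1\mu\langle K\rangle_{0,t}$.

By \eqref{jump}, the dual of \eqref{click} sends $W_s$ to at most $(1+C_2\xi K)W_s$ for some constant $C_2$. For any $w>0$,
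\begin{equation}
\label{trade}
(1+C_2\xi K)W_s\le\max\{1,C_2\xi/w\}\,W_{s+w}.
\end{equation}
A click can thus be paid for by raising the exponent at earlier times. To click $i$, at time $t_i$ in block $j$, assign
\begin{equation}
w_i=\min\Bigl\{C_2\xi,\frac{w_0}{m_j}\Bigr\},\qquad w_0=\frac{s_0}{16}(1-e^{-c\ell}).
\end{equation}
With $s_*=2C_1\mu/c$, define
\begin{equation}
\label{soft}
s(t)=s_*+\sum_{i:\,t_i>t}w_ie^{-c(t_i-t)} .
\end{equation}
Choose $T_0$ so that $s_*\le s_0/2$. The $w_i$ of one block sum to at most $w_0$. Summing a geometric series over blocks gives $s(t)\le s_*+s_0/8<s_0$.

Now follow $f(t)=\ln\tr W_{s(t)}\varrho_t$. Between clicks, $\dot s=c(s-s_*)$. We use \eqref{lyap} and drop the negative term in \eqref{noclick}. This gives
\begin{align}
\label{fdot}
\dot f&\le(\dot s-cs)\langle K\rangle_{s,t}+Cs+\mu\notag\\
&=-cs_*\langle K\rangle_{s,t}+Cs+\mu\notag\\
&\le-2u_t+Cs+\mu .
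\end{align}
The last step uses that $\langle K\rangle_{s,t}$ increases with $s$, since its derivative is a variance.

At click $i$, the exponent drops by $w_i$. By \eqref{trade}, $f$ then rises by at most $\ln\max\{1,C_2\xi m_j/w_0\}$. At the endpoints, $f(\cT)\ge\ln Z$, while $f(0)\le Cs(0)$ by \eqref{moment} and Jensen's inequality. Finally,
\begin{equation}
s(0)\le s_*+\sum_iw_i,\quad \int_0^{\cT}s\,dt\le s_*\cT+\tau\sum_iw_i .
\end{equation}
Integrating \eqref{fdot} gives
\begin{equation}
\label{upper}
\ln Z+2\int_0^{\cT}u_t\,dt\le F,
\end{equation}
where
\begin{equation*}
F=C\mu(\cT+\tau)+\sum_jm_j\bigl[C\xi+\ln\max\{1,C\xi m_j\}\bigr].
\end{equation*}
Equations \eqref{lower} and \eqref{upper} imply $\int u_t\,dt\le F$, and therefore $|\ln Z|\le F$. Applied to shorter windows, this bound also shows that $\tr\varrho_t$ never reaches zero, as the computation requires. Since $\xi\le1$, the quantity $F$ is at most the right side of \eqref{path} after enlarging $C$. $\square$

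\medskip\noindent\textbf{(i) Finite windows}

Take $\ell=\tau$. The forward click map, summed over modes, is $\mathcal C\rho=\sum_k(\nu_k\rho+\eta_kL_{{\rm e},k}\rho L_{{\rm e},k}^\dagger)$. The mean of $m_j$ is at most $\tau\sum_k\lambda_k$, and
\begin{equation}
\langle m_j(m_j-1)\rangle\le2\tau\int_0^\tau\tr\bigl[\mathcal Ce^{t\mathcal L_+}\mathcal C\rho_+\bigr]dt .
\end{equation}
By \eqref{jump}, $\mathcal C^*W_s\le CW_{s+s_0/2}$ for $s\le s_0/2$. Together with \eqref{growth} and \eqref{moment}, this gives $\langle m_j^2\rangle\le C$. Now use $\ln(1+x)\le x$ in \eqref{path} to obtain $\langle|\ln Z|\rangle\le C\xi(\cT+\tau)$. Equation \eqref{split} then proves \eqref{thm1}. $\square$

\medskip\noindent\textbf{(ii) The correlation term}

Let $\hat\lambda_k=\nu_k+\eta_k\gamma_k(\bar n_k+1)n_k$. The forward click intensity $\lambda_k(t)$ is the expectation of $\hat\lambda_k$ in the state conditioned on earlier clicks. These conditional states average to $\rho_+$. The likelihood formula for point processes \cite{Bremaud} reads
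\begin{equation}
\label{intensity}
I(\cT)=\sum_k\int_0^{\cT}\Bigl\langle\lambda_k(t)\ln\frac{\lambda_k(t)}{\lambda_k}\Bigr\rangle dt .
\end{equation}
By Jensen's inequality, each integrand lies between zero and $\tr[\rho_+\hat\lambda_k\ln(\hat\lambda_k/\lambda_k)]$. The latter is bounded by \eqref{moment}, so $0\le I(\cT)\le C\cT$.

Since $\Pi_\lambda$ factorizes over disjoint intervals, $I(\cT+\cT')-I(\cT)-I(\cT')$ is the mutual information between two adjacent stretches of the record. The first stretch prepares an ensemble with mean $\rho_+$, and the second is a measurement on that ensemble. Holevo's bound \cite{Holevo} limits their mutual information to $S(\rho_+)$. This is the familiar bound on excess entropy by the entropy of a quantum memory \cite{Gu}.

Thus $I$ is superadditive and $I+S(\rho_+)$ is subadditive. By Fekete's lemma, $\iota$ exists and
\begin{equation}
\iota=\sup_{\cT}\frac{I(\cT)}{\cT}=\inf_{\cT}\frac{I(\cT)+S(\rho_+)}{\cT}.
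\end{equation}
The Gibbs inequality gives $S(\rho_+)\le s_0\tr\rho_+K+\ln\tr e^{-s_0K}\le C$. $\square$

\medskip\noindent\textbf{(iii) Existence of the rate}

At $T_b=0$ the claim follows from (i) and (ii), so fix $T_b>0$ and the counter. As for finite hidden Markov models \cite{Furstenberg,Leroux}, we compare $Z$ with the norm of a product of random positive maps. In infinite dimensions this comparison needs a compactness argument.

\emph{Block maps.} Let $\Phi_j$ be the evolution \eqref{noclick}--\eqref{click} across block $j$, with $\ell=\tau$. Under $p_Y$ these maps form a stationary sequence. Put $U=e^{s_0K/8}$. Repeat the proof of Lemma 2 on one block, with the term $s_*$ in \eqref{soft} replaced by $(s_0/2)e^{-c(\tau-t)}$. Then $\dot s=cs$, so $\dot f\le Cs+\mu$. Also $s(\tau)=s_0/2$ and $s(0)\le s_0/(2e)+s_0/16\le s_0/4$. Hence
\begin{equation}
\label{block}
\Phi_j^*(U^4)\le e^{\chi_j}U^2,\qquad \chi_j=C(1+m_j^2).
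\end{equation}
The $\chi_j$ are identically distributed and integrable. Let $Z_n$ denote $Z$ for $n$ blocks. After enlarging $C$, Lemma 2 gives $|\ln Z_n|\le\sum_{j\le n}\chi_j$.

\emph{A subadditive sequence.} For a form $E$, set $\|E\|=\|U^{-3/2}EU^{-3/2}\|_{\rm op}$. Define
\begin{equation}
A_{i,j}=\Phi_{i+1}^*\cdots\Phi_j^*,\qquad M_{i,j}=\|A_{i,j}(U^3)\|,
\end{equation}
with $M_{i,i}=1$. Positivity gives $M_{0,n}\le M_{0,j}M_{j,n}$, and \eqref{block} gives $M_{j-1,j}\le e^{\chi_j}$. Moreover,
\begin{equation}
\label{ZM}
Z_n=\tr\sigma A_{0,n}(1)\le CM_{0,n}.
\end{equation}
So $b_n=\langle\ln M_{0,n}\rangle$ is subadditive with $|b_n|\le Cn$. It follows that $b_n/n$ converges to a finite limit $\Lambda$, which does not involve $\sigma$.

\emph{Good window lengths.} The random variables
\begin{equation}
D_n=\chi_n+\ln\frac{M_{0,n-1}}{M_{0,n}},\quad D_n'=\chi_1+\ln\frac{M_{1,n}}{M_{0,n}}
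\end{equation}
are nonnegative. Both have mean $x_n=\langle\chi_1\rangle+b_{n-1}-b_n$. For each $\beta>0$, the average of $x_n$ over $N<n\le(1+\beta)N$ tends to $\langle\chi_1\rangle-\Lambda$. Put $x_*=\langle\chi_1\rangle-\Lambda+1$ and $\mathcal S=\{n:x_n\le x_*\}$. Then $\mathcal S$ is infinite, and the ratio of its consecutive elements tends to one.

For $n\in\mathcal S$ and $L>0$, let $\mathcal E$ be the event that $D_n\le L$ and $D_n'\le L$. By Markov's inequality, its complement has probability at most $2x_*/L$.

\emph{Comparison on $\mathcal E$.} Let $E=A_{0,n}(1)/M_{0,n}$. Applying \eqref{block} to the first block gives
\begin{equation}
E\le\frac{M_{1,n}}{M_{0,n}}\Phi_1^*(U^3)\le e^LU^2 .
\end{equation}
Applying it to the last block gives $\|A_{0,n}(U^4)\|\le e^LM_{0,n}$. Now apply $A_{0,n}$ to the inequality
\begin{equation}
U^3\le(2e^L)^3+\frac{U^4}{2e^L}
\end{equation}
and take norms. The result is $1\le8e^{3L}\|E\|+\frac12$. Thus $E$ belongs to the set
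\begin{equation}
\{E:\ 0\le E\le e^LU^2,\ \|E\|\ge e^{-3L}/16\}.
\end{equation}
This set is compact in the norm $\|\cdot\|$. Indeed, $U^{-3/2}EU^{-3/2}=U^{-1/2}E'U^{-1/2}$ with $0\le E'\le e^L$, and $U^{-1/2}$ is a compact operator. The continuous functional $\tr\sigma E$ has no zero on the set, by Lemma 1. It therefore has a positive minimum $c_L$, independent of $n$. On $\mathcal E$ we conclude that $Z_n\ge c_LM_{0,n}$.

\emph{The limit.} Outside $\mathcal E$ we still have $\ln M_{0,n}-\ln Z_n\le2\sum_{j\le n}\chi_j$. Let $\varpi(p)$ be the supremum of the integral of $\chi_1$ over events of probability at most $p$. Integrability gives $\varpi(p)\to0$ as $p\to0$. For $n\in\mathcal S$,
\begin{equation}
b_n-\langle\ln Z_n\rangle\le|\ln c_L|+2n\,\varpi(2x_*/L).
\end{equation}
Divide by $n$, let $n\to\infty$, and then let $L\to\infty$. With \eqref{ZM}, this shows that $\langle\ln Z_n\rangle/n\to\Lambda$ along $\mathcal S$. By \eqref{split} and (ii), $\Sigma_Y(n\tau)/n\tau$ converges along $\mathcal S$.

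Finally, $\Sigma_Y$ is nondecreasing in $\cT$. Deleting the earliest part of the forward record gives the two laws for a shorter window, so this follows from data processing. Since consecutive elements of $\mathcal S$ have ratio tending to one, the full limit exists:
\begin{equation}
\dot\Sigma_Y=\sum_kh(\lambda_k\Vert\kappa_k)+\iota-\Lambda/\tau .
\end{equation}
The stated bound follows from (i). $\square$

\section{Proofs of the Low-Temperature Laws}
\noindent\textbf{1. Proof of Theorem 2}

All $O(1)$ terms here are uniform over the parameters of Theorem 1. The rates $\lambda_k$ and $\kappa_k$ are bounded, and $x\ln x$ is bounded on bounded intervals. Hence $h(\lambda_k\Vert\kappa_k)=\lambda_k\ln(\gamma_k/\kappa_k)+O(1)$. Next,
\begin{equation}
0\le\lambda_k-\eta_k\dot J_k=\nu_k+\mu_k(1+\tr\rho_+n_k)\le C\kappa_k .
\end{equation}
So we may replace $\lambda_k$ by $\eta_k\dot J_k$ in front of the logarithm. Since $\gamma_k/\kappa_k=\xi_k/(\eta_k\bar n_k)$,
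\begin{equation}
\ln\frac{\gamma_k}{\kappa_k}=\frac{\hbar\omega_k}{k_BT_b}-\ln\frac1{\xi_k}+\ln(1-\epsilon_k)-\ln\eta_k .
\end{equation}
After multiplication by $\eta_k\dot J_k$, the last two terms are bounded. Theorem 1 now gives
\begin{equation}
\Sigma_Y=\cT\sum_k\eta_k\dot J_k\Bigl[\frac{\hbar\omega_k}{k_BT_b}-\ln\frac1{\xi_k}\Bigr]+O(\cT+\tau).
\end{equation}
Subtracting from \eqref{full} proves \eqref{thm2}. The rate exists by Theorem 1(iii). $\square$

\medskip\noindent\textbf{2. Proof of Theorem 3}

As $T_b\to0$ we have $\xi\to0$. By uniqueness and Appendix A, $\rho_+$ converges to the vacuum-bath stationary state in every $\mathcal B_s$ with $s<s_0$. Hence $h(\lambda_k\Vert\kappa_k)$ converges. By \eqref{thm1}, it remains to prove that $I(\cT)/\cT$ converges uniformly for $\cT\ge\tau$.

Fix $t$ and a record on $[0,t)$. The unnormalized forward conditional state converges in the same spaces. The record densities thus converge pointwise, and in $L^1$ by Scheff\'e's lemma. The intensity $\lambda_k(t)$ converges wherever the limiting density is positive. The bound $\langle\lambda_k(t)^2\rangle\le\tr\rho_+\hat\lambda_k^2\le C$ supplies uniform integrability.

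Each integrand in \eqref{intensity} therefore converges. The integrands are bounded, so $I(\cT)$ converges uniformly on bounded intervals. By \eqref{holevo}, $|I(\cT)/\cT-\iota|\le C/\cT$ uniformly in $T_b$. This gives convergence of $\iota$, and then uniform convergence for all $\cT\ge\tau$. $\square$

\medskip\noindent\textbf{3. Proof of Eq.~\eqref{binned}}

Here constants may also depend on $\delta$ and $\vartheta$. Given $m$ clicks in a bin, the reported bit has law $\pi(\cdot|m)$, with $\pi(1|m)=\vartheta\mathbf 1_{m\ge1}+(1-\vartheta)r$. Under $\Pi_\kappa$ the bin counts are independent. Lemma 2 with $\ell=\delta$ therefore gives
\begin{equation}
e^{-CM}\prod_j\phi_-(y_j)\le q^{\rm bin}(y)\le e^{CM}\prod_j\phi_+(y_j),
\end{equation}
where
\begin{equation}
\phi_\pm(b)=\sum_{m\ge0}e^{-\kappa\delta}\frac{(\kappa\delta)^m}{m!}\pi(b|m)(1+C\xi m)^{\pm m}.
\end{equation}
Using $\xi\kappa=\mu$ and $m^m\le e^mm!$, we find
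\begin{equation}
\frac{(\kappa\delta)^m}{m!}(1+C\xi m)^m\le\frac{(2\kappa\delta)^m}{m!}+(2eC\mu\delta)^m .
\end{equation}
For small $T_b$, the sum of the right side over $m\ge1$ is at most $C\kappa\delta$. Since $r\le\kappa\delta$, it follows that $\phi_+(b)\le C(\kappa\delta)^b$ for $b=0,1$. Keeping only the term $m=b$ gives $\phi_-(b)\ge(\kappa\delta)^b/C$. Hence
\begin{equation}
\ln q^{\rm bin}(y)=\ln(\kappa\delta)\sum_jy_j+O(M).
\end{equation}
The Shannon entropy of the forward word lies between $0$ and $M\ln2$, and $\langle\sum_jy_j\rangle=Mp_*$. This proves \eqref{binned}. $\square$

\section{Data Availability}
All results are analytical. No data or code were produced.

\end{document}
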